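\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setlist[enumerate]{nolistsep,label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\newcommand{\model}[1]{\mathcal{#1}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Lno}{\LL^{-}}
\newcommand{\Lyes}{\LL^{+}}
\newcommand{\qJ}{\mathsf{J}}
\newcommand{\qC}{\mathsf{C}}
\newcommand{\qU}{\mathsf{U}}
\newcommand{\most}{\mathsf{M}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\res}{\mathord{\restriction}}

\title{\textbf{Lindstr\"om's Theorem without Identity}\\
\large\textbf{Indiscernibility, inflation, and compactness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{s:intro}
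First-order logic is compact, and it has the L\"owenheim--Skolem property. Lindstr\"om \cite{Lindstrom} proved that no stronger logic has both features. He also proved that, for effectively presented logics, axiomatisability can take the place of compactness. These features are therefore often taken to mark the limit of what is first-order.

However, Lindstr\"om considers only logics which already contain identity, and the logical status of identity is disputed (see \cite{Feferman}). So we should ask whether the limit stays in the same place when identity is not presupposed. Write $\Lyes$ for first-order logic with identity, and $\Lno$ for first-order logic without it.

Badia, Caicedo and Noguera \cite{BCN} proved that $\Lno$ is maximal among the compact logics with the L\"owenheim--Skolem property whose sentences are invariant under \emph{relativeness correspondences}, the identity-free counterparts of isomorphisms. Without that invariance, they found continuum-many such logics, all lying between $\Lno$ and $\Lyes$. They left two problems open \cite[\S5]{BCN}:
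\begin{enumerate}
\item Can a compact extension of $\Lno$ with the L\"owenheim--Skolem property express something which $\Lyes$ cannot?
\item Can a compact extension of $\Lno$ lose its compactness when identity is added?\footnote{This was known to happen if only \emph{monadic} signatures are allowed, the Henkin quantifier providing an example; see \cite[\S1]{BCN}. Compact logics beyond $\Lyes$ go back to Shelah \cite{Shelah}, but these contain identity and so lack the L\"owenheim--Skolem property.}
\end{enumerate}
This paper answers both questions affirmatively, with a single example. The example adds one generalised quantifier to $\Lno$. It is closed under relativisation and substitution, it is compact for sets of sentences of any size, and its validities are recursively enumerable. So, in both of Lindstr\"om's theorems, the conclusion that the logic is contained in $\Lyes$ depends upon the assumption that it contains identity.

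The guiding idea comes from Button's study of grades of discrimination. Button analyses relativeness correspondences as isomorphisms between the quotients of structures by indiscernibility \cite[\S4]{Button}. The \emph{sizes} of the indiscernibility classes are thus invisible to $\Lno$, and he exploits this by inflating a chosen class so as to destroy a symmetry whilst preserving every $\Lno$-formula \cite[\S9]{Button}. I shall use inflation to repair structures. When first-order compactness is applied to sentences containing a new quantifier, it produces a nonstandard structure in which that quantifier is misinterpreted. For a suitable quantifier, all of these errors can be corrected at once by choosing carefully which objects to inflate, and doing so disturbs nothing else.

There are three main results. Theorem \ref{thm:main} gives the example just described. Theorem \ref{thm:interpolation} gives two related examples which also have Craig interpolation for relational signatures; one sacrifices relativisation, and the other is only countably compact. Theorem \ref{thm:dichotomy} shows how little of identity Lindstr\"om's argument needs: it is enough that some sentence notices the inflation of some single object.

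I work in ZFC, with the following conventions. Signatures may be of any size, and may contain predicates, function symbols and constants; those containing only predicates are \emph{relational}. Structures are $\model{M}, \model{N}, \ldots$, with domains $M, N, \ldots$. Finite sets count as countable, and $\top$ and $\bot$ count as sentences. For a binary relation $F$, I write $F\res X$ for $F \cap X^2$.

\section{Three quantifiers}\label{s:quantifiers}
I begin with the properties at issue.\footnote{The framework is that of Ebbinghaus \cite[\S1]{Ebbinghaus}, with identity omitted as in \cite{BCN}. Badia, Caicedo and Noguera do not require regularity, so a regular example answers their questions a fortiori.}
\begin{define}
A \emph{logic} assigns to each signature a collection of sentences, with a satisfaction relation which respects isomorphisms, renamings and reducts. Each sentence has a finite signature. The logic contains the identity-free atomic sentences, and is closed under the Boolean connectives and first-order quantification (free variables being treated as new constants). A logic is:
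\begin{enumerate}
\item \emph{regular} iff it is closed under relativisation, and under substitution of formulas (with parameters) for predicates;
\item \emph{compact} iff every finitely satisfiable set of its sentences is satisfiable, and \emph{countably compact} iff this holds for countable sets;
\item \emph{axiomatisable} iff its valid sentences in each finite signature are recursively enumerable.
\end{enumerate}
It has the \emph{L\"owenheim--Skolem property} iff each of its satisfiable sentences has a countable model. It is \emph{contained in} another logic iff each of its sentences has the same models as some sentence of the other.
\end{define}\noindent
In these terms, the classical result is as follows (see \cite{Lindstrom} and \cite[\S1]{Flum}). It also holds when only relational signatures are admitted.
\begin{thm}[Lindstr\"om]\label{thm:lindstrom}
A regular, countably compact logic which has the L\"owenheim--Skolem property and contains $\Lyes$ is contained in $\Lyes$.
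\end{thm}\noindent
My main tool will be the following construction.\footnote{The construction is old; see \cite[Lemma 9.1]{Button} and the references given there. The graph of $\pi$ is a relativeness correspondence in the sense of Casanovas, Dellunde and Jansana \cite[Definition 2.5]{CDJ}.}
\begin{define}
$\model{N}$ is an \emph{inflation} of $\model{M}$, via a surjection $\pi : N \to M$, iff for every predicate $R$, every function symbol or constant $f$, and all $\overline{b}$ from $N$:
\[
\overline{b} \in R^{\model{N}} \text{ iff } \pi(\overline{b}) \in R^{\model{M}}, \qquad \pi(f^{\model{N}}(\overline{b})) = f^{\model{M}}(\pi(\overline{b})).
\]
The inflation \emph{spares} $a \in M$ iff $a$ has exactly one preimage.
\end{define}\noindent
Any surjection onto $M$ yields an inflation: pull back the predicates, and choose preimages for the values of the functions. So we may give each object any non-zero number of copies. An easy induction shows that $\pi$ preserves all $\Lno$-formulas.

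By the maximality theorem of \cite{BCN}, a solution to our first problem must be sensitive to inflation. The quantifiers which I have in mind are sensitive to it, but only when it affects infinitely many objects or the size of the domain.
\begin{define}
Where $E$ is a binary relation, the set of \emph{$E$-solitary} objects is
\[
\Sol(E) = \{a \mid \text{for all } b:\ aEb \text{ iff } a = b\}.
\]
A \emph{partial equivalence} is a symmetric and transitive relation. It is \emph{unbounded} iff it has finite classes of arbitrarily large size, and \emph{bounded} otherwise. (So a bounded partial equivalence may have infinite classes.)

Let $\varepsilon(x,y)$ and $\theta(x,y)$ define the relations $E$ and $F$ in $\model{M}$, perhaps with parameters. Then:
\begin{enumerate}
\item $\model{M} \models \qJ xy\,\varepsilon$ iff $\Sol(E)$ is infinite;
\item $\model{M} \models \qC xy\,\varepsilon$ iff $\Sol(E)$ is infinite and $|\Sol(E)| = |M|$;
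\item $\model{M} \models \qU xy(\varepsilon, \theta)$ iff $F$ is a partial equivalence and $F \res \Sol(E)$ is unbounded.
\end{enumerate}
The logics $\Lno(\qJ)$, $\Lno(\qC)$ and $\Lno(\qU)$ result from adding the relevant quantifier to the formation rules of $\Lno$, with arbitrary nesting.\footnote{$\qC$ is a variant of Chang's equicardinality quantifier. $\qU$ recalls Boja\'nczyk's bounding quantifier for monadic second-order logic \cite{Bojanczyk}. The restriction to solitary objects is what matters here.}
\end{define}\noindent
Inflation gives us control over which objects are solitary:
\begin{lem}\label{lem:solitary}
Let $\pi : N \to M$ be a surjection, let $S$ be the set of objects with exactly one preimage, and let $E \subseteq M^2$. Then $\pi$ maps $\Sol(\pi^{-1}(E))$ bijectively onto $\Sol(E) \cap S$.
\begin{proof}
We have $b \in \Sol(\pi^{-1}(E))$ iff the preimage of $\{a \mid \pi(b) E a\}$ is $\{b\}$. Since $\pi$ is surjective, this holds iff $\{a \mid \pi(b)Ea\} = \{\pi(b)\}$ and $\pi(b) \in S$.
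\end{proof}
\end{lem}\noindent
The next result collects the easy facts about our three logics.
\begin{lem}\label{lem:easy}\leavevmode
\begin{enumerate}
\item $\Lno(\qJ)$ and $\Lno(\qU)$ are regular.
\item In $\Lno(\qJ)$ and $\Lno(\qU)$, every satisfiable countable set of sentences has a countable model.
\item No countably compact logic contains both $\Lyes$ and one of $\Lno(\qJ)$, $\Lno(\qC)$, $\Lno(\qU)$. In particular, none of the three is contained in $\Lyes$.
\end{enumerate}
\begin{proof}
(1). Substitution is provided by the syntax. The clauses for $\qJ$ and $\qU$ depend only upon $E$ and $F$, and not upon the surrounding domain. So we relativise these quantifiers to $\delta$ by conjoining $\delta(x) \land \delta(y)$ to the relativisation of each formula in their scope.

(2). Both quantifiers are definable in $L_{\omega_1\omega}$ with identity. Apply the downward L\"owenheim--Skolem theorem for countable fragments of that logic.

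(3). Start with $\forall x \forall y(Exy \leftrightarrow x = y)$. For $\qU$, add $\qU xy(Exy, Fxy)$ and, for each $n$, the $\Lyes$-sentence $\forall x(Fxx \to \exists^{\geq n} y\, Fxy)$. For $\qJ$, add instead $\lnot \qJ xy\, Exy$ and, for each $n$, the sentence saying that there are at least $n$ objects; likewise for $\qC$. In each case the resulting set is finitely satisfiable but has no model.
\end{proof}
\end{lem}\noindent
It may help to see why I need a quantifier as elaborate as $\qU$. Consider $\Lno(\qJ)$-sentences saying that $\leq$ is a total preorder and that the predicates $P_\alpha$, for $\alpha < \omega_1$, are pairwise disjoint, together with:
\[
\forall z\, \lnot \qJ xy(Exy \land x \leq z), \qquad \qJ xy(Exy \land P_\alpha x) \quad \text{for each } \alpha < \omega_1.
\]
Any finitely many of these can be satisfied on $\omega$, reading $E$ as identity. But the first displayed sentence makes $\Sol(E)$ countable, whereas the others make it uncountable. So $\Lno(\qJ)$ is not compact. The advantage of $\qU$ is that its negation places no limit on the \emph{number} of solitary objects.

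\section{Repairing nonstandard structures}\label{s:repair}
I shall obtain models in two steps. First-order compactness will supply a structure which some model of set theory \emph{takes} to satisfy the desired sentences. Inflation will then supply a structure which really satisfies them.\footnote{Passing from a weak model to a genuine one is the familiar strategy of Keisler \cite{Keisler}. What is special to the identity-free setting is the use of inflation in the second step.}

Let $T$ be ZFC without Power Set, formulated with Collection and the Well-Ordering Principle, together with the axiom that there is a non-principal ultrafilter on $\omega$. A \emph{host} is any model of $T$, well-founded or not. The sets hereditarily of size at most $2^{\aleph_0}$ form the \emph{standard} host.

Let $\model{K}$ be a host, and write $\omega^{\model{K}}$ for the set of its natural numbers. I identify a set or relation in $\model{K}$ with its actual extension. I say that it is \emph{$\model{K}$-finite}, \emph{$\model{K}$-unbounded}, and so on, when $\model{K}$ satisfies the relevant definition. Without this prefix, such words have their real meaning.

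An \emph{internal structure} $\model{A}$ of $\model{K}$ consists of a non-empty $A \subseteq \omega^{\model{K}}$ belonging to $\model{K}$, together with an interpretation on $A$, belonging to $\model{K}$, for each symbol of some signature. The signature itself need not belong to $\model{K}$. For any formula $\phi$ of our three logics, writing out its truth conditions gives, effectively, a set-theoretic formula which mentions $A$ and finitely many interpretations. I write $\model{K} \models \phi^{\model{A}}(\overline{a})$ when $\model{K}$ satisfies that formula.
\begin{define}
One of our logics is \emph{repairable} iff, for every host $\model{H}$ and every internal structure $\model{A}$ of $\model{H}$, there is a structure $\model{N}$ such that, for every sentence $\phi$ of the logic: $\model{N} \models \phi$ iff $\model{H} \models \phi^{\model{A}}$.
\end{define}
\begin{lem}\label{lem:repairable}
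If one of our logics is repairable and has the L\"owenheim--Skolem property, then it is compact and axiomatisable.
\begin{proof}
\emph{Compactness.} Let $\Sigma$ be finitely satisfiable. Each finite subset of $\Sigma$ has a model whose domain is a subset of $\omega$. This is an internal structure of the standard host, which evaluates formulas in it correctly. Add to the language of set theory a constant for the domain, and a constant for each symbol in $\Sigma$. By first-order compactness, some host $\model{H}$ has an internal structure $\model{A}$ with $\model{H} \models \phi^{\model{A}}$ for all $\phi \in \Sigma$. Repairability yields a model of $\Sigma$.

\emph{Axiomatisability.} I claim that $\phi$ is valid iff $T$ proves that $\phi$ holds in every structure whose domain is a subset of $\omega$. If $T$ proves this, then it is true in the standard host; so $\lnot \phi$ has no countable model, and hence no model. If $T$ does not prove it, then some host $\model{H}$ has an internal structure $\model{A}$ with $\model{H} \models \lnot\phi^{\model{A}}$, and repairability yields a model of $\lnot \phi$.
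\end{proof}
\end{lem}\noindent
Everything therefore turns on choosing which objects to spare.
\begin{define}
A set $S \subseteq \omega^{\model{K}}$, not necessarily belonging to $\model{K}$, is \emph{faithful} iff for every partial equivalence $F$ on $\omega^{\model{K}}$ which belongs to $\model{K}$:
\[
F \text{ is $\model{K}$-unbounded} \quad \text{iff} \quad F \res S \text{ is unbounded.}
\]
\end{define}
\begin{lem}\label{lem:transfer}
Let $\model{A}$ be an internal structure of $\model{K}$, let $S \subseteq \omega^{\model{K}}$, and let $\model{N}$ be an inflation of $\model{A}$, via $\pi$, which spares exactly the members of $S \cap A$. Then, for all $\overline{b}$ from $N$,
\[
\model{N} \models \phi(\overline{b}) \quad \text{iff} \quad \model{K} \models \phi^{\model{A}}(\pi(\overline{b}))
\]
in each of the following cases:
\begin{enumerate}
\item $\phi$ is an $\Lno(\qU)$-formula, and $S$ is faithful;
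\item $\phi$ is an $\Lno(\qC)$-formula, and each $X \subseteq A$ in $\model{K}$ is $\model{K}$-infinite iff $X \cap S$ is infinite and of size $|N|$.
\end{enumerate}
\begin{proof}
We use induction on $\phi$. The atomic case holds because $\pi$ commutes with terms and no atomic formula is an identity. The connectives are trivial, and the first-order quantifiers need only the surjectivity of $\pi$.

Now fix parameters from $N$. Let $E, F \in K$ be the relations which, according to $\model{K}$, are defined in $\model{A}$ by $\varepsilon$ and $\theta$ from the images of those parameters. By the induction hypothesis, $\varepsilon$ and $\theta$ define $\pi^{-1}(E)$ and $\pi^{-1}(F)$ in $\model{N}$. Note that $\model{K}$ computes $\Sol(E)$ correctly, since its definition is first-order.

(1). The relation $\pi^{-1}(F)$ is a partial equivalence iff $F$ is, and $\model{K}$ is correct about this too. Suppose that it is, and let $G = F \res \Sol(E)$, which belongs to $\model{K}$. By Lemma \ref{lem:solitary}, $\pi$ carries $\pi^{-1}(F) \res \Sol(\pi^{-1}(E))$ isomorphically onto $G \res S$. By faithfulness, this is unbounded iff $G$ is $\model{K}$-unbounded.

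(2). Since $\model{K}$ takes $A$ to be countable, it takes $\qC xy\, \varepsilon$ to hold iff $\Sol(E)$ is $\model{K}$-infinite. By hypothesis, this is so iff $\Sol(E) \cap S$ is infinite and of size $|N|$. Now apply Lemma \ref{lem:solitary}.
\end{proof}
\end{lem}

\section{Compactness}\label{s:compactness}
This section proves the result which answers both of the questions from \S\ref{s:intro}.
\begin{thm}[A well-behaved logic which is not first-order]\label{thm:main}
$\Lno(\qU)$ is regular, compact and axiomatisable, and it has the L\"owenheim--Skolem property. It is not contained in $\Lyes$, and adding identity to it destroys even countable compactness.
\end{thm}\noindent
What remains is to find faithful sets. I shall locate them in iterated ultrapowers, whose relevant properties are recorded in the next lemma.\footnote{The lemma is standard. Models generated by indiscernibles are due to Ehrenfeucht and Mostowski \cite{EM}; for the iteration and its end-extension property, see Gaifman \cite{Gaifman} and \cite[\S6.5]{CK}. I include a proof because my hosts may be ill-founded.}
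\begin{lem}\label{lem:iterate}
Let $\model{H}$ be a host and $I$ a linear order. There is an elementary extension $\model{K}$ of $\model{H}$, with elements $g_\alpha \in \omega^{\model{K}}$ for $\alpha \in I$, such that:
\begin{enumerate}
\item Every element of $K$ has the form $f(g_{\alpha_1}, \ldots, g_{\alpha_n})$, where $\alpha_1 < \dots < \alpha_n$ and $f$ is a function on $\omega^n$ in $\model{H}$. Say that $\{\alpha_1, \ldots, \alpha_n\}$ \emph{supports} this element. Anything definable from elements supported by a given finite set is supported by that set.
\item Any two increasing tuples from $I$ of the same length give tuples of $g$'s which satisfy the same formulas with parameters from $H$.
\item If $b \in \omega^{\model{K}}$ has a support lying below $\alpha$, then $b < g_\alpha$, and every $a < b$ also has a support lying below $\alpha$.
\end{enumerate}
\begin{proof}
Fix a non-principal ultrafilter $u$ on $\omega$ in $\model{H}$, and let $\most x\, \phi$ (`for most $x$') abbreviate $\{x \in \omega \mid \phi\} \in u$. Let $\Theta$ consist of the sentences $\phi(g_{\alpha_1}, \ldots, g_{\alpha_n})$, with $\alpha_1 < \dots < \alpha_n$ and with parameters from $H$, such that
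\[
\model{H} \models \most x_1 \ldots \most x_n\, \phi(x_1, \ldots, x_n).
\]
The quantifier $\most$ commutes with the Boolean connectives, and vacuous occurrences of it can be dropped. So $\Theta$ is complete, is finitely satisfiable in $\model{H}$, and contains the elementary diagram of $\model{H}$. Take any model of $\Theta$, and let $K$ consist of its elements of the form given in (1). By Collection and Well-Ordering, $\model{H}$ has a Skolem function on $\omega^n$ for each formula. So $\model{K}$ is an elementary substructure, by the Tarski--Vaught test, and (1) holds. Clause (2) is immediate from the definition of $\Theta$.

For (3), write $b = f(\overline{g})$, where the indices of $\overline{g}$ lie below $\alpha$. Since $u$ is non-principal, $\model{H} \models \most \overline{x}\, \most y\, f(\overline{x}) < y$, so that $b < g_\alpha$. Now let $a < b$. Lengthening $\overline{g}$ if necessary, write $a = f'(\overline{g}, \overline{g}')$, where no index of $\overline{g}'$ lies below $\alpha$. Then
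\[
\model{H} \models \most \overline{x}\, \most \overline{y}\; f'(\overline{x}, \overline{y}) < f(\overline{x}).
\]
In $\model{H}$, an ultrafilter which contains a finite union contains one of its terms. So for most $\overline{x}$ there is a unique number $f''(\overline{x}) < f(\overline{x})$ such that $\most \overline{y}\, f'(\overline{x}, \overline{y}) = f''(\overline{x})$. Setting $f''$ to $0$ elsewhere, we obtain $a = f''(\overline{g})$.
\end{proof}
\end{lem}\noindent
The plan is to proceed in $\omega$ stages. At stage $n$, each $\model{K}$-unbounded partial equivalence which is already available receives a class with exactly $n$ spared objects. The danger is that some $\model{K}$-bounded partial equivalence might gather objects spared for different purposes into ever larger finite classes. To prevent this, I repeat each choice densely often, so that a class which gathers too many spared objects must gather infinitely many.
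\begin{lem}\label{lem:faithful}
Every host $\model{H}$ has an elementary extension $\model{K}$ with a faithful set.
\begin{proof}
\emph{The order.} We define $I = I_1 + I_2 + \cdots$ by recursion. A \emph{task at stage $n$} is a pair $t = \langle f, \overline{\alpha} \rangle$, where $\overline{\alpha}$ is an increasing tuple from $I_1 + \dots + I_{n-1}$, of some length $r \geq 0$, and $f$ is a function on $\omega^r$ in $\model{H}$. Linearly order these tasks in any way. A \emph{block at stage $n$} is a triple $\gamma = \langle n, t, q \rangle$, where $t$ is a task at stage $n$ and $q \in \mathbb{Q}$. Order the blocks lexicographically. Obtain $I_n$ by replacing each block $\gamma$ at stage $n$ with $n+1$ consecutive points:
\[
\gamma_1 < \dots < \gamma_n < \gamma_*.
\]
Let $\model{K}$ be given by Lemma \ref{lem:iterate}. By clause (3) of that lemma, the $g_\alpha$ increase with $\alpha$.

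\emph{The set.} For a block $\gamma$ with task $\langle f, \overline{\alpha}\rangle$, put $F_\gamma = f(g_{\alpha_1}, \ldots, g_{\alpha_r})$. Call $\gamma$ \emph{active} iff $F_\gamma$ is a $\model{K}$-unbounded partial equivalence on $\omega^{\model{K}}$; this depends only upon the task. For an active block $\gamma$ at stage $n$, make the following definitions inside $\model{K}$:
\begin{enumerate}[label=---]
\item among the finite $F_\gamma$-classes with more than $g_{\gamma_*}$ members, $C_\gamma$ is the one with the smallest least element;
\item for $1 \leq i \leq n$, $s_{\gamma,i}$ is the member of $C_\gamma$ which has exactly $g_{\gamma_i}$ predecessors in $C_\gamma$.
\end{enumerate}
The $n$ objects $s_{\gamma,i}$ are distinct. Let $S$ be the set of all the $s_{\gamma,i}$, for all active $\gamma$.

I claim that $C_\gamma$ and $C_\delta$ are disjoint whenever $\gamma < \delta$ are active. In $\model{K}$, let $b$ be the greatest size of a finite $F_\delta$-class which meets the finite set $C_\gamma$, or $0$ if there is no such class. Being definable from $F_\delta$ and $C_\gamma$, the number $b$ has a support below $\delta_*$. So $b < g_{\delta_*}$, and $C_\delta$ is too large to meet $C_\gamma$. It follows that, for each active $\gamma$ at stage $n$:
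\begin{equation}\label{eq:exact}
S \cap C_\gamma = \{s_{\gamma,1}, \ldots, s_{\gamma,n}\}. \tag{$*$}
\end{equation}

\emph{Case when $F$ is $\model{K}$-unbounded.} By Lemma \ref{lem:iterate}(1), for every sufficiently large $n$ there is a block $\gamma$ at stage $n$ with $F_\gamma = F$. By \eqref{eq:exact}, $F \res S$ has a class of size $n$. So $F \res S$ is unbounded.

This case has a useful consequence: \emph{every $\model{K}$-infinite $X \subseteq \omega^{\model{K}}$ contains infinitely many members of $S$}. For $\model{K}$ can cut $X$ into consecutive pieces of sizes $1, 2, 3, \ldots$, and these are the classes of a $\model{K}$-unbounded partial equivalence.

\emph{Case when $F$ is $\model{K}$-bounded.} Fix a support for $F$, and choose $k \geq 1$ so that it lies within $I_1 + \dots + I_k$. Call a block \emph{marked} iff it contains a point of this support, and let $m$ be the number of marked blocks. Let $D$ be any $F$-class such that $D \cap S$ is finite. By the consequence just noted, $D$ is $\model{K}$-finite. Say that an active block $\gamma$ \emph{contributes} those $s_{\gamma,i}$ which lie in $D$.

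First, \emph{at most one unmarked block contributes anything}. Suppose for reductio that $s_{\gamma,i}, s_{\delta,j} \in D$, where $\gamma < \delta$ and $\delta = \langle n, t, q\rangle$ is unmarked. The statement
\[
s_{\gamma,i} \mathrel{F} s_{\delta,j}
\]
is expressed by a formula, with parameters from $H$, about finitely many $g_\alpha$. The indices involved are the points of $\delta$, the points of $\gamma$, the support of $F$, and the tuples in the tasks of $\gamma$ and $\delta$. Those of the last three kinds lie in finitely many blocks, all different from $\delta$. For all rationals $q'$ close enough to $q$, the block $\delta' = \langle n, t, q'\rangle$ stands in the same order relations to those blocks as $\delta$ does. So $s_{\gamma,i} \mathrel{F} s_{\delta',j}$ for infinitely many $\delta'$, by Lemma \ref{lem:iterate}(2). The objects $s_{\delta',j}$ are distinct, since the sets $C_{\delta'}$ are disjoint. This contradicts the finiteness of $D \cap S$.

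Second, \emph{a block $\gamma$ at a stage $n > k$ contributes at most one object}. In $\model{K}$, let $b$ be the least number which exceeds the size of every finite $F$-class; and, when $x$ lies in a finite $F$-class, let $p(x) < b$ be the number of predecessors of $x$ in that class. Suppose $s_{\gamma,i} \in D$, and put $e = p(s_{\gamma,i})$. Since $b$ is definable from $F$, it has a support below $\gamma_1$. By Lemma \ref{lem:iterate}(3), so does $e$. Hence the statement
\[
\text{$s_{\gamma,i}$ lies in a finite $F$-class and } p(s_{\gamma,i}) = e,
\]
which holds in $\model{K}$, involves only $g_{\gamma_i}$, $g_{\gamma_*}$, and certain $g_\alpha$ with $\alpha < \gamma_1$. By Lemma \ref{lem:iterate}(2), it still holds when $i$ is replaced by any $j \leq n$. But $p$ is injective on $D$. So $s_{\gamma,j} \in D$ only if $j = i$.

Thus at most $m+1$ blocks contribute, and each contributes at most $k$ objects. So $|D \cap S| \leq (m+1)k$. Since $m$ and $k$ are genuine natural numbers which do not depend upon $D$, the relation $F \res S$ is bounded.
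\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\model{A}$ be an internal structure of a host $\model{H}$, and take $\model{K}$ and $S$ from Lemma \ref{lem:faithful}. The elements of $H$ which specify $\model{A}$ also specify an internal structure of $\model{K}$, and the two hosts take the same sentences to hold. Inflate the latter structure by giving one copy to each of its objects which lies in $S$, and two copies to each of the others. Lemma \ref{lem:transfer}(1) then shows that $\Lno(\qU)$ is repairable. The theorem follows by Lemmas \ref{lem:easy} and \ref{lem:repairable}.
\end{proof}\noindent
In particular, there is no \emph{greatest} compact extension of $\Lno$ with the L\"owenheim--Skolem property: by Lemma \ref{lem:easy}(3), the logics $\Lyes$ and $\Lno(\qU)$ have no compact common extension.

\section{Interpolation}\label{s:interpolation}
One might hope to exclude such examples by demanding interpolation. Say that a logic \emph{has interpolation} iff, whenever $\phi \models \psi$ for sentences in relational signatures, there is a sentence $\theta$ in their common signature with $\phi \models \theta$ and $\theta \models \psi$. The two simpler quantifiers show that this demand does not suffice in the setting of \cite{BCN}, nor in that of Theorem \ref{thm:lindstrom}.
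\begin{thm}[Interpolation outside first-order logic]\label{thm:interpolation}
$\Lno(\qC)$ and $\Lno(\qJ)$ are axiomatisable, have the L\"owenheim--Skolem property, have interpolation, and are not contained in $\Lyes$. The first is compact. The second is regular and countably compact.
\end{thm}\noindent
I shall prove the claims about $\qC$ in three lemmas.
\begin{lem}\label{lem:CLS}
Every satisfiable countable set of $\Lno(\qC)$-sentences has a countable model.
\begin{proof}
Let $\model{M}$ have a countable signature. Call $X \subseteq M$ \emph{large} iff it is infinite and $|X| = |M|$, and \emph{small} otherwise. The small sets form an ideal which contains the finite sets. Expand $\model{M}$ with a predicate for each $\Lno(\qC)$-formula, take a countable $\Lyes$-elementary substructure, and let $\model{M}_0$ be its reduct to the original signature.

List as $E_0, E_1, \ldots$ the binary relations on $M$ which are $\Lno(\qC)$-definable with parameters from $M_0$, repeating each infinitely often. At step $n$, if $\Sol(E_n)$ is large, choose a member of it which has not been chosen before, and which lies in no small $\Sol(E_r)$ with $r < n$. By elementarity, we can choose it within $M_0$. Let $S$ be the set of chosen objects. Then $S \cap \Sol(E_n)$ is infinite iff $\Sol(E_n)$ is large.

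Let $\model{N}$ be a countable inflation of $\model{M}_0$, via $\pi$, which spares exactly the members of $S$. By induction, $\model{N} \models \phi(\overline{b})$ iff $\model{M} \models \phi(\pi(\overline{b}))$. The step for $\exists$ uses elementarity. For $\qC$, elementarity gives $\Sol(E_n \res M_0) = \Sol(E_n) \cap M_0$, and we apply Lemma \ref{lem:solitary}.
\end{proof}
\end{lem}
\begin{lem}\label{lem:Ccompact}
$\Lno(\qC)$ is compact and axiomatisable.
\begin{proof}
By Lemmas \ref{lem:repairable} and \ref{lem:CLS}, it suffices to prove repairability. Let $\model{A}$ be an internal structure of $\model{H}$, and fix a regular cardinal $\kappa \geq |H|$. Form an elementary chain of length $\kappa$ over $\model{H}$, with terms of size at most $\kappa$, adding at each successor step a natural number above all the earlier ones. Its union, $\model{K}$, has size $\kappa$, and $\omega^{\model{K}}$ has cofinality $\kappa$. Now regard $\model{A}$ as an internal structure of $\model{K}$.

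List the $\model{K}$-infinite subsets of $\omega^{\model{K}}$ as $X_\alpha$, for $\alpha < \kappa$, repeating each $\kappa$ times. Each of them is cofinal in $\omega^{\model{K}}$. So we can choose a strictly increasing cofinal sequence of objects $s_\alpha \in X_\alpha$, all above the least member of $A$. Let $S$ be their set. A $\model{K}$-infinite set contains $\kappa$ members of $S$, whereas a $\model{K}$-finite set contains fewer. Inflate $\model{A}$ by sparing the members of $S \cap A$ and giving $\kappa$ copies to every other object. The result has size $\kappa$, so Lemma \ref{lem:transfer}(2) applies.
\end{proof}
\end{lem}\noindent
For the third lemma I need indiscernibility itself. Given a finite relational signature, write $a \approx b$ iff replacing $a$ by $b$ in any single argument place of any predicate never changes its truth value. This equivalence relation is defined by an $\Lno$-formula (cf.\ \cite[Lemma 7.2]{Button}). By induction on formulas, replacing a parameter by an indiscernible one never changes the truth value of an $\Lno(\qC)$-formula in that signature.

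The proof builds a relativeness correspondence by going back and forth, and uses its pairs as the objects of a common inflation.\footnote{The use of recursive saturation to prove interpolation is due to Barwise and Schlipf \cite{BS}. For the model theory of monotone quantifiers over weak models, compare Makowsky and Tulipani \cite{MT}.}
\begin{lem}\label{lem:Cinterpolation}
$\Lno(\qC)$ has interpolation.
\begin{proof}
Let $\phi_1$ and $\phi_2$ have finite relational signatures $\tau_1$ and $\tau_2$, and put $\tau_0 = \tau_1 \cap \tau_2$. Suppose that no $\tau_0$-sentence follows from $\phi_1$ and contradicts $\phi_2$. We must find a model of $\phi_1 \land \phi_2$.

By compactness, $\phi_2$ has a model which satisfies all the $\tau_0$-consequences of $\phi_1$. By compactness again, $\phi_1$ has a model with the same $\tau_0$-theory. By Lemma \ref{lem:CLS}, we may take both to be internal structures of the standard host. Name their domains and relations, and pass to a countable, recursively saturated, elementarily equivalent host $\model{K}$, with corresponding internal structures $\model{A}_1$ and $\model{A}_2$. Until the last paragraph of the proof, satisfaction in $\model{A}_i$ means satisfaction according to $\model{K}$. Let $\approx$ be indiscernibility for $\tau_0$; it is still respected by every $\tau_0$-formula. Call an object \emph{lonely} iff it is $\approx$-solitary.

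We build a list of pairs $\langle a_n, b_n \rangle \in A_1 \times A_2$, allowing repetitions and adding finitely many at each step. I treat $A_1$ and $A_2$ as disjoint. When an object is first listed, it is permanently declared either \emph{open} or \emph{frozen}. We maintain three conditions:
\begin{enumerate}[label=(\alph*)]
\item the tuples $\overline{a}$ and $\overline{b}$ listed so far satisfy the same $\tau_0$-formulas;
\item each open object occurs at least twice, and is paired with some open object;
\item each frozen object occurs exactly once, and either it is lonely and paired with a lonely object, or it is indiscernible from some open object.
\end{enumerate}
These hold of the empty list. There are two moves, each of which has a mirror image.

\emph{Listing an unlisted $a \in A_1$.} By (a), closure under $\exists$, and recursive saturation, there is a $b$ such that $\overline{a}a$ and $\overline{b}b$ satisfy the same $\tau_0$-formulas. Suppose that $b$ is frozen, with partner $a'$. Then $a \approx a'$, since $b \approx b$; and $a \neq a'$, so $a'$ is not lonely. By (c), we can then replace $b$ by an indiscernible open object. So we may assume that $b$ is open or unlisted. Add $\langle a, b \rangle$ twice, with both objects open.

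\emph{Freezing a member of $X$.} Suppose that $X \subseteq A_1$ is $\model{K}$-infinite, and that $Y_1 \subseteq A_1$ and $Y_2 \subseteq A_2$ are $\model{K}$-finite. We shall freeze a new member of $X$, whilst freezing nothing new in $Y_1$ or $Y_2$. Enlarge these two sets so that they contain everything listed so far.

Suppose first that the lonely members of $X$ form a $\model{K}$-infinite set. Given finitely many $\tau_0$-formulas with parameters $\overline{a}$, some conjunction $\delta(x, \overline{a})$ which decides them all holds of $\model{K}$-infinitely many lonely members of $X$. So $\model{A}_1$ satisfies $\qC xy(x \approx y \land \delta(x, \overline{a}))$, and by (a) the same holds of $\overline{b}$ in $\model{A}_2$. Hence there are lonely $a \in X \setminus Y_1$ and $b \in A_2 \setminus Y_2$ which agree on the given formulas, over $\overline{a}$ and $\overline{b}$ respectively. By recursive saturation, some such $a$ and $b$ agree on all $\tau_0$-formulas. Add $\langle a, b\rangle$ once, and freeze both.

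Otherwise, some $a \in X \setminus Y_1$ is not lonely. Take $a' \approx a$ with $a' \neq a$. If $a'$ is frozen, then (c) lets us replace it by an indiscernible open object, which differs from the unlisted $a$. If $a'$ is unlisted, list it by the first move; this does not list $a$. So we may assume that $a'$ is open. By (b), it is paired with some open $b$. Add $\langle a, b \rangle$ once, and freeze $a$. Condition (a) is preserved because $a \approx a'$.

Since $\model{K}$ is countable, we can schedule the moves so that every object is listed, every $\model{K}$-infinite subset of $A_1$ or $A_2$ serves as $X$ infinitely often, and every $\model{K}$-finite subset is avoided from some point onwards. A subset of $A_i$ in $\model{K}$ then contains infinitely many frozen objects iff it is $\model{K}$-infinite.

Let $N$ be the set of positions in the completed list, and put $\pi_1(n) = a_n$ and $\pi_2(n) = b_n$. Interpret $\tau_i$ on $N$ by pulling back along $\pi_i$. By (a), the two interpretations agree on $\tau_0$, so we have a single countable structure $\model{N}$. Its $\tau_i$-reduct is an inflation of $\model{A}_i$ which spares exactly the frozen objects. So $\model{N} \models \phi_1 \land \phi_2$, by Lemma \ref{lem:transfer}(2).
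\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:interpolation}]
Lemmas \ref{lem:easy}(3) and \ref{lem:CLS}--\ref{lem:Cinterpolation} give the claims about $\qC$. The quantifiers $\qJ$ and $\qC$ agree on countable structures. So, by Lemmas \ref{lem:easy}(2) and \ref{lem:CLS}, exchanging them throughout a countable set of sentences does not affect its satisfiability. Countable compactness, axiomatisability and interpolation therefore transfer to $\Lno(\qJ)$, and Lemma \ref{lem:easy} gives the rest.
\end{proof}

\section{Inflating a single object}\label{s:dichotomy}
Neither $\qU$ nor $\qJ$ is affected by the loss of finitely many solitary objects. My last result shows that every regular example must be insensitive in this way. Throughout this section, sentences have relational signatures, and $\LL$ is a regular, countably compact logic with the L\"owenheim--Skolem property.
\begin{thm}[Lindstr\"om's Theorem without identity]\label{thm:dichotomy}
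At least one of the following holds:
\begin{enumerate}
\item $\LL$ is contained in $\Lyes$;
\item no $\LL$-sentence distinguishes a structure from an inflation of it which spares all but finitely many objects.
\end{enumerate}
\end{thm}\noindent
For a cardinal $\kappa \geq 1$, let $\model{M}[a{:}\kappa]$ be the inflation of $\model{M}$ which gives $\kappa$ copies to $a$ and spares everything else. I first show that each sentence can count copies only up to some finite threshold.
\begin{lem}\label{lem:threshold}
For each $\LL$-sentence $\phi$ there is an $n < \omega$ such that $\model{M}[a{:}\kappa]$ and $\model{M}[a{:}\lambda]$ agree on $\phi$, for all $\model{M}$, all $a \in M$ and all $\kappa, \lambda \geq n$.
\begin{proof}
Let $\approx$ be indiscernibility for the signature of $\phi$. Take new one-place predicates $P$ and $P'$. By regularity, some $\LL$-sentence $\chi$ says: $P$ and $P'$ are disjoint and non-empty; any two members of $P \cup P'$ are indiscernible; $\phi$ holds on the complement of $P'$; and $\phi$ fails on the complement of $P$.

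If the lemma fails, then the structures $\model{M}[a{:}\kappa + \lambda]$ give models of $\chi$ in which $P$ and $P'$ both exceed any given finite size. Without identity, we can say that a new relation $<$ is a strict partial order and that each of $P$ and $P'$ contains a chain of length $r$. So, by countable compactness, $\chi$ has a model in which both are infinite. In that model, reinterpret $<$ so that neither $P$ nor $P'$ has a maximal member. A single sentence expresses this together with $\chi$. Hence $\chi$ has a model in which $P$ and $P'$ are both countably infinite. Any bijection from $P$ to $P'$, extended by the identity map outside $P \cup P'$, is then an isomorphism between a model of $\phi$ and a model of $\lnot \phi$. This is impossible.
\end{proof}
\end{lem}\noindent
If a sentence counts copies at all, then we can use it to enforce identity.
\begin{lem}\label{lem:identity}
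Suppose that clause (2) of Theorem \ref{thm:dichotomy} fails. Then there is an $\LL$-sentence $\iota$, whose signature includes a one-place predicate $D$ and a two-place predicate $E$, such that:
\begin{enumerate}
\item in every model of $\iota$, $D$ is non-empty and $E \res D$ is the identity on $D$;
\item every non-empty set is the extension of $D$ in some model of $\iota$.
\end{enumerate}
\begin{proof}
Inflating one object at a time, we find a sentence $\phi$ which distinguishes some $\model{M}[a{:}1]$ from some $\model{M}[a{:}\kappa]$. One of these two structures must disagree about $\phi$ with $\model{M}[a{:}\aleph_0]$. So, by Lemma \ref{lem:threshold}, there is a greatest cardinal $k$ such that $\phi$ distinguishes $\model{M}[a{:}k]$ from $\model{M}[a{:}\aleph_0]$ for some $\model{M}$ and $a$; moreover $1 \leq k < \omega$.

Let $\approx$ be indiscernibility for the signature of $\phi$, and let $B, C, D, P, E$ and $<$ be new. By regularity, there is an $\LL$-sentence $\iota$ which says:
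\begin{enumerate}[label=---]
\item $B$, $C$, $D$ and $P$ are pairwise disjoint, and $D$ and $P$ are non-empty;
\item any two members of $C \cup D \cup P$ are indiscernible;
\item $<$ is a strict partial order, $C$ contains a chain of $k-1$ objects, and $P$ has no maximal member;
\item for each $x \in D$: $Exx$, and $\phi$ has different truth values on $B \cup P$ and on $B \cup Z_x$, where $Z_x = C \cup \{y \in D \mid Exy\}$.
\end{enumerate}

(1). In a model of $\iota$, fix $x \in D$, and let $\model{M}$ be the structure induced on $B \cup \{x\}$ in the signature of $\phi$. The structures induced on $B \cup Z_x$ and $B \cup P$ are isomorphic to $\model{M}[x{:}|Z_x|]$ and $\model{M}[x{:}|P|]$. Since $P$ is infinite, the latter agrees with $\model{M}[x{:}\aleph_0]$ about $\phi$. So $|Z_x| \leq k$, by the choice of $k$. But $|C| \geq k-1$ and $Exx$. Hence $x$ is the only $y \in D$ with $Exy$.

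(2). Take $\model{M}$ and $a$ witnessing the choice of $k$, and let $B = M \setminus \{a\}$; we may assume that this is disjoint from the given set $D$. Inflate $a$ to a disjoint union $C \cup D \cup P$, with $|C| = k-1$ and $|P| = \aleph_0$. Read $E$ as identity, and let $<$ order $C$ linearly and $P$ in type $\omega$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Suppose that (2) fails. Let $\LL^{=}$ be the logic whose sentences are those of $\LL$ with one additional predicate $E$, which is always read as identity. This is a regular logic, and it contains both $\LL$ and $\Lyes$.

Let $\Sigma$ be a set of $\LL^{=}$-sentences. Take $\iota$ from Lemma \ref{lem:identity}, renamed so that it shares at most $E$ with $\Sigma$. Let $\Sigma'$ be the set of $\LL$-sentences consisting of $\iota$ and the relativisations to $D$ of the members of $\Sigma$. By that lemma, each $\LL^{=}$-model of $\Sigma$ extends to a model of $\Sigma'$, and the $D$-part of each model of $\Sigma'$ is an $\LL^{=}$-model of $\Sigma$. So $\LL^{=}$ inherits countable compactness and the L\"owenheim--Skolem property from $\LL$. By Theorem \ref{thm:lindstrom}, $\LL^{=}$ is contained in $\Lyes$, and therefore so is $\LL$.
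\end{proof}\noindent
For example, the statement `there are at least two objects' violates clause (2). So, for regular logics, the ability to make that one statement can replace the whole of identity in the hypotheses of Theorem \ref{thm:lindstrom}.

\section{Concluding remarks}
Compactness, axiomatisability and the L\"owenheim--Skolem property do not by themselves confine a regular logic to first-order expressive power. Starting from $\Lno$, we can keep all three whilst adding identity, or we can keep all three whilst adding $\qU$. We cannot keep them whilst adding both. Consequently, anyone who uses Lindstr\"om's theorems to single out $\Lyes$ needs an independent reason for admitting identity, or at least for admitting some sentence which notices the inflation of a single object.

One question remains. Of my examples, $\Lno(\qU)$ is regular and compact, $\Lno(\qC)$ is compact and has interpolation, and $\Lno(\qJ)$ is regular and has interpolation. I have not determined whether a logic with the L\"owenheim--Skolem property can have all three features without being contained in $\Lyes$.

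\begin{thebibliography}{99}
\bibitem{BCN} G.~Badia, X.~Caicedo and C.~Noguera. Maximality of logic without identity. \emph{Journal of Symbolic Logic} 89 (2024), 147--162. arXiv:2203.08722.
\bibitem{BS} J.~Barwise and J.~Schlipf. An introduction to recursively saturated and resplendent models. \emph{Journal of Symbolic Logic} 41 (1976), 531--536.
\bibitem{Bojanczyk} M.~Boja\'nczyk. A bounding quantifier. In \emph{Computer Science Logic 2004}, LNCS 3210, 41--55. Springer, 2004.
\bibitem{Button} T.~Button. Grades of discrimination: indiscernibility, symmetry, and relativity. \emph{Notre Dame Journal of Formal Logic} 58 (2017), 527--553.
\bibitem{CDJ} E.~Casanovas, P.~Dellunde and R.~Jansana. On elementary equivalence for equality-free logic. \emph{Notre Dame Journal of Formal Logic} 37 (1996), 506--522.
\bibitem{CK} C.~C.~Chang and H.~J.~Keisler. \emph{Model Theory}, 3rd edition. North-Holland, 1990.
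\bibitem{Ebbinghaus} H.-D.~Ebbinghaus. Extended logics: the general framework. In J.~Barwise and S.~Feferman (eds.), \emph{Model-Theoretic Logics}, chapter II. Springer, 1985.
\bibitem{EM} A.~Ehrenfeucht and A.~Mostowski. Models of axiomatic theories admitting automorphisms. \emph{Fundamenta Mathematicae} 43 (1956), 50--68.
\bibitem{Feferman} S.~Feferman. Logic, logics, and logicism. \emph{Notre Dame Journal of Formal Logic} 40 (1999), 31--54.
\bibitem{Flum} J.~Flum. Characterizing logics. In J.~Barwise and S.~Feferman (eds.), \emph{Model-Theoretic Logics}, chapter III. Springer, 1985.
\bibitem{Gaifman} H.~Gaifman. Models and types of Peano's arithmetic. \emph{Annals of Mathematical Logic} 9 (1976), 223--306.
\bibitem{Keisler} H.~J.~Keisler. Logic with the quantifier `there exist uncountably many'. \emph{Annals of Mathematical Logic} 1 (1970), 1--93.
\bibitem{Lindstrom} P.~Lindstr\"om. On extensions of elementary logic. \emph{Theoria} 35 (1969), 1--11.
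\bibitem{MT} J.~A.~Makowsky and S.~Tulipani. Some model theory for monotone quantifiers. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 18 (1977), 115--134.
\bibitem{Shelah} S.~Shelah. Generalized quantifiers and compact logic. \emph{Transactions of the American Mathematical Society} 204 (1975), 342--364.
\end{thebibliography}

\end{document}
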